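\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Pairwise generating sets and coverings]{Exact formulas for pairwise generating sets and coverings of the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega(A_n)$ be the largest size of a pairwise generating subset of $A_n$ and let $\sigma(A_n)$ be the covering number of $A_n$. Suppose that $n$ is large and is not a prime of the form $(q^d-1)/(q-1)$. We determine $\omega(A_n)$ exactly. We determine $\sigma(A_n)$ exactly if $n$ is odd, and within $O(2^{n/2})$ if $4$ divides $n$. It follows that $\sigma(A_n)=\omega(A_n)$ if and only if $n\equiv 2\pmod 4$ or $n\equiv 3\pmod{18}$, and in all other cases we obtain the asymptotic value of the difference.
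\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-cyclic $2$-generated finite group. A subset of $G$ is \emph{pairwise generating} if any two of its elements generate $G$, and a \emph{covering} is a family of proper subgroups with union $G$. Write $\omega(G)$ for the largest size of a pairwise generating set and $\sigma(G)$ for the smallest size of a covering. Two elements of a pairwise generating set never lie in a common proper subgroup, so $\omega(G)\le\sigma(G)$.

Blackburn \cite{B} conjectured that $\sigma(G)/\omega(G)\to1$ along the non-abelian finite simple groups. For large $n\equiv2\pmod4$ it is known that $\omega(A_n)=\sigma(A_n)=2^{n-2}$, by work of Mar\'oti \cite{M} and Blackburn \cite{B}, made explicit by Stringer \cite{St}. Estimates for other degrees appear in \cite{M,St}. The closest earlier work is that of Fumagalli, Garonzi and Gheri \cite{FGG}. They proved that $\sigma(A_n)/\omega(A_n)\to1$ along the composite integers, and they computed $\sigma(A_n)$ for all $n\ge21$ with $n\equiv3\pmod{18}$. To our knowledge, $\omega(A_n)$ was not known for any infinite set of degrees outside the class $2$ modulo $4$.

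Here we replace the limit in \cite{FGG} by formulas. Call a prime \emph{projective} if it equals $(q^d-1)/(q-1)$ for a prime power $q$ and some $d\ge2$. Put
\[
N_j=\binom nj,\qquad m=\lfloor n/3\rfloor,\qquad B(n)=\sum_{j=1}^{m-2}N_j .
\]
For odd $n$ with least prime divisor $p$, put
\[
h(n)=\frac{n!}{(n/p)!^p\,p!}\ \text{ if $n$ is composite},\qquad h(n)=(n-2)!\ \text{ if $n$ is prime},
\]
and define $u(n)$ and $v(n)$ by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 & u(n) & v(n)\\ \hline
n\equiv3 \pmod{18} & 0&0\\
n\equiv9,15 \pmod{18} & \lfloor N_{m-1}/2\rfloor & \binom{n-1}{m-1}\\
n\equiv1 \pmod{6} & N_{m-1}+\lfloor N_m/2\rfloor & N_{m-1}+\binom{n-1}{m}\\
n\equiv5 \pmod{6} & \lfloor 3N_{m-1}/4\rfloor+N_m & N_{m-1}+N_m
\end{array}
\]

\begin{teor}\label{omega}
Let $n$ be sufficiently large.
\begin{enumerate}
\item If $n$ is odd and not a projective prime, then $\omega(A_n)=h(n)+B(n)+u(n)$.
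\item If $4$ divides $n$, then $\omega(A_n)=2^{n-2}+\left\lfloor\frac14\binom n{n/2}\right\rfloor$.
\end{enumerate}
\end{teor}

\begin{teor}\label{sigma}
Let $n$ be sufficiently large.
\begin{enumerate}
\item If $n$ is odd and not a projective prime, then $\sigma(A_n)=h(n)+B(n)+v(n)$.
\item If $4$ divides $n$, then $\sigma(A_n)=2^{n-2}+\frac12\binom n{n/2}-1-\delta(n)$, where
\[
\frac12\binom{n/2}{n/4}\le\delta(n)\le2^{n/2}.
\]
\end{enumerate}
\end{teor}

The two bounds on $\delta(n)$ differ by a factor $O(\sqrt n)$. Comparing the theorems gives the following sharp form of the main result of \cite{FGG}.

\begin{cor}\label{ratio}
Let $n\to\infty$ through integers that are not projective primes. Then $\sigma(A_n)/\omega(A_n)\to1$. More precisely:
\begin{enumerate}
\item for large $n$, we have $\sigma(A_n)=\omega(A_n)$ if and only if $n\equiv2\pmod4$ or $n\equiv3\pmod{18}$;
\item if $4$ divides $n$, then $\sigma(A_n)/\omega(A_n)-1\sim\sqrt{2/(\pi n)}$;
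\item if $n$ is odd and $n\not\equiv3\pmod{18}$, then $\sigma(A_n)-\omega(A_n)\sim\kappa N_m$, where $\kappa=\frac1{12},\frac16,\frac18$ for $n\equiv0,1,2\pmod3$ respectively, and $\sigma(A_n)/\omega(A_n)-1\le2^{-2n/3+o(n)}$.
\end{enumerate}
\end{cor}

For non-projective primes the limit alone is an easy consequence of the classification of the transitive groups of prime degree, and only the finer statements are claimed as new. Blackburn's conjecture remains open for the projective primes, of which there are $O(\sqrt x)$ up to $x$. In those degrees an $n$-cycle lies in many conjugates of a projective group, and our method does not apply. We do not compute the thresholds on $n$.

The idea of picking one element from each of a family of prescribed sets is Blackburn's, and the use of Haxell's theorem for this purpose is taken from \cite{FGG}. The weighted count of Section~4 is in the spirit of \cite{M,Sw}. For odd $n$ we are led to a problem close to that of partition-free families, studied by Kleitman \cite{K} and by Frankl and Kupavskii \cite{FK}. We use their method of averaging over random configurations, but we need different inequalities, because only some block sizes are available to us. The Erd\H os--Ko--Rado theorem, which lies behind the terms $\binom{n-1}{m-1}$ and $\binom{n-1}m$, was applied to the covering number of $S_{10}$ in \cite{KNS}.

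\section{Technical lemmas}

From now on $n$ is large, and it is either divisible by $4$, or odd and not a projective prime. Let $p$ be its least prime divisor and let $\Omega=\{1,\dots,n\}$. Fixed points count as cycles, so an element of $A_n$ has a number of cycles congruent to $n$ modulo $2$. We shall use the estimates
\begin{equation}\label{binom}
\begin{gathered}
N_{j-1}\le N_j/2\quad(1\le j\le m),\qquad N_{m+i}\sim2^iN_m\quad(i\text{ fixed}),\\
N_m\le 3^n2^{-2n/3}<1.9^n.
\end{gathered}
\end{equation}

A \emph{split} is a pair $[X]=\{X,\Omega\setminus X\}$ with $X\ne\emptyset,\Omega$. Its \emph{size} is $\min(|X|,n-|X|)$, and it is a \emph{bisection} if its size is $n/2$. Let $M_X$ be the stabilizer of $[X]$ in $A_n$.

For odd $n$ we define a family $\mathcal P$ of $h(n)$ subgroups of $A_n$. If $n$ is composite, it consists of the stabilizers of the partitions of $\Omega$ into $p$ equal blocks. If $n$ is prime, it consists of the normalizers of the Sylow $n$-subgroups. In both cases each $n$-cycle lies in exactly one member of $\mathcal P$. For even $n$ put $\mathcal P=\emptyset$.

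The subgroups $M_X$ and the members of $\mathcal P$ are called \emph{large}. If $n$ is composite, the \emph{small} subgroups are the primitive proper subgroups of $A_n$ and the stabilizers in $A_n$ of the partitions into $k$ equal blocks with $p<k<n$. If $n$ is prime, there are no small subgroups.

Every proper subgroup of $A_n$ lies in a large or a small subgroup. This is clear for composite $n$. For a non-projective prime $n>23$ it holds because a transitive group of degree $n$ either contains $A_n$ or lies in a conjugate of $\mathrm{AGL}_1(n)$ \cite[Theorem 3]{J}.

For a divisor $k$ of $n$ write $w(k)=(n/k)!^k\,k!$. Estimates like the next two also appear in \cite{B,St,FGG}.

\begin{lemma}\label{orders}
Let $k$ be a divisor of $n$ with $3\le k<n$, and let $H$ be a primitive proper subgroup of $A_n$.
\begin{enumerate}
\item Uniformly, $w(k)\le\min(k,5)^{-n}n!\,e^{o(n)}$ and $|H|\le5^{-n}n!$.
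\item If $n$ is odd and composite and $k>p$, then $w(k)$ and $|H|$ are at most $e^{-\sqrt n/5}w(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le n^{2/3}$, Stirling's formula gives
\[
\log w(k)=n\log n-n+\varphi(k)+O(n^{1/3}),\qquad \varphi(t)=-n\log t+\tfrac t2\log(2\pi nt)-t.
\]
On $[2,n^{2/3}]$ we have $\varphi'(t)\le-n/(2t)$. This gives (1) for such $k$. It also gives (2), because $p\le\sqrt n$ and so $\varphi(k)-\varphi(p)\le-\frac n2\log(1+n^{-1/2})\le-\sqrt n/4$.

For $k>n^{2/3}$ put $d=n/k<n^{1/3}$. Then $\log w(k)\le n\log d+(n/d)\log n$. This is at most $(\frac12+o(1))n\log n$, and at most $0.45\,n\log n$ if $d\ge3$ (consider $d<10$ and $d\ge10$ separately). Also $|H|<4^n$ by \cite{PS}. Since $\log w(p)\ge\frac12n\log n-n$ in (2), the remaining claims follow.
\end{proof}

\begin{lemma}\label{few}
An element $x\in A_n$ with at most three cycles lies in at most $e^{O(\log^2n)}$ small subgroups.
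\end{lemma}

\begin{proof}
For $H\le S_n$, double counting shows that the number of conjugates of $H$ containing $x$ is
\[
\frac{|S_n:N_{S_n}(H)|\,|x^{S_n}\cap H|}{|x^{S_n}|}\le|C_{S_n}(x)|\le n^3.
\]
By a theorem of Pyber and Shalev \cite{PySh}, $S_n$ has at most $n^{O(\log n)}$ conjugacy classes of primitive subgroups. The other small subgroups form fewer than $n$ classes.
\end{proof}

For odd $n$, a \emph{type} is an unordered triple $(a,b,c)$ of positive integers with sum $n$. It is \emph{good} if no permutation with these cycle lengths lies in a member of $\mathcal P$. By conjugacy, if a type is not good then every such permutation lies in a member of $\mathcal P$.

\begin{lemma}\label{types}
Let $n$ be odd.
\begin{enumerate}
\item If $3\nmid n$, every type with all parts in $[m-2,m+2]$ is good.
\item If $3\mid n$, a type with all parts at least $m-1$ is good if and only if it is $(m-1,m-1,m+2)$ and $n\not\equiv3\pmod{18}$.
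\item There are good types $\tau_a=(a,b_a,c_a)$, for $1\le a\le m-2$, with $0\le c_a-b_a\le4$ and with the following property. For $j<n/2$ let
\[
L_j=\sum_{a=1}^{m-2}N_a\bigl(\one_{b_a\in\{j,n-j\}}+\one_{c_a\in\{j,n-j\}}\bigr).
\]
Then $L_j\le N_m$ for all $j$, $L_j=0$ for $j<m$, and $L_{m+1}\le\frac38N_m$. Moreover $L_m=0$ if $3\nmid n$, and $L_{m+1}=0$ if $n\equiv5\pmod6$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n$ is prime, the only type occurring in $\mathrm{AGL}_1(n)$ is $(1,\frac{n-1}2,\frac{n-1}2)$, and we shall not use it. If $n$ is composite, put $d=n/p\ge\sqrt n$. A permutation with three cycles that preserves a partition into $p$ blocks induces one, two or three cycles on the blocks. Accordingly, one of the following holds for its type.
\begin{itemize}
\item[(i)] All parts are multiples of $p$.
\item[(ii)] One part is a multiple of $d$, and for some $\ell$ the other two are multiples of $\ell$ with sum $\ell d$.
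\item[(iii)] All parts are multiples of $d$.
\end{itemize}
If $p\ge5$, every multiple of $d$ is at distance at least $d/3$ from $n/3$. This excludes (ii) and (iii) in (1). Case (i) is excluded there because the parts are not all equal and differ by at most $4$.

In (2), $m$ is odd and the types in question are $(m,m,m)$, $(m-1,m,m+1)$ and $(m-1,m-1,m+2)$. In the first case the three cycles give three blocks. In the second, take the $m$-cycle as one block and distribute the points of each even cycle alternately between two other blocks. In the third, if $3\mid m-1$, distribute the points of each cycle periodically among three blocks. If $3\nmid m-1$, none of (i)--(iii) holds. Finally, $3\mid m-1$ is equivalent to $n\equiv3\pmod{18}$.

For (3), if $n=3m+2$ take $\tau_{m-2}=(m-2,m+2,m+2)$, which is good by (1). In all other cases start with $b+c=n-a$ and $c-b\in\{1,2\}$, so that $b\ge m$. This type is good for prime $n$, so let $n$ be composite.

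Suppose that neither $b$ nor $c$ is a multiple of $d$. Then (i) and (iii) fail. In (ii) we would have $\ell\mid c-b$ and $\ell d=n-a>2n/3$, so $2\ge\ell>2p/3$, which is false. Thus the type is good.

Suppose that $b$ or $c$ is a multiple of $d$. Then it is the only such part. If $p=3$, the type is $(m-2,m,m+2)$, which is good since $m\pm2$ is odd. If $p\ge5$, replace $(b,c)$ by $(b-1,c+1)$. Now no part is a multiple of $d$ and the last two parts differ by $3$ or $4$, so the type is good. The new parts exceed $m+2$, since the multiple of $d$ was at least $n/3+d/3$.

The only chosen types with $b_a\le m+1$ are
\begin{align*}
&(m-2,m,m+2),\ (m-3,m+1,m+2),\ (m-4,m+1,m+3)&&\text{if }n=3m,\\
&(m-2,m+1,m+2),\ (m-3,m+1,m+3)&&\text{if }n=3m+1.
\end{align*}
Also $c_a\le(n+3)/2$ and $\sum_jL_j=2B(n)\le N_m$. The claims on $L_j$ now follow from \eqref{binom}.
\end{proof}

The next lemma is a packing form of Baranyai's theorem \cite{Ba} (compare \cite{HHM}). We recall his argument.

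\begin{lemma}\label{baranyai}
Suppose we are given a list of types, with repetitions allowed, in which each $j$ occurs at most $N_j$ times as a part. Then the types can be realized by partitions of $\Omega$ in such a way that no subset occurs twice as a block.
\end{lemma}

\begin{proof}
For $\ell=0,\dots,n$ we assign to every part $j$ of every type a set $S\subseteq\{1,\dots,\ell\}$ with $|S|\le j$. We require that the three sets of each type are disjoint with union $\{1,\dots,\ell\}$, and that each pair $(S,j)$ occurs at most $\binom{n-\ell}{j-|S|}$ times. The case $\ell=0$ is the hypothesis and the case $\ell=n$ is the conclusion.

To place the point $\ell+1$, give each part the share $(j-|S|)/(n-\ell)$ of it. The shares in each type add up to $1$. For a fixed pair $(S,j)$, the sum of the shares is at most $\binom{n-\ell-1}{j-|S|-1}$, and the sum of their complements to $1$ is at most $\binom{n-\ell-1}{j-|S|}$. By the integrality of network flows, we can give the point to exactly one part in each type so that the total received by each pair $(S,j)$ is rounded up or down. The two bounds are integers, so they persist. This is the statement for $\ell+1$.
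\end{proof}

The last lemma is a variant of Lindsey's lemma on Hadamard matrices.

\begin{lemma}\label{lindsey}
Let $4\mid n$ and let $\mathcal A,\mathcal B$ be families of subsets of $\Omega$ of even size. The number of pairs $(X,Y)\in\mathcal A\times\mathcal B$ with $|X\triangle Y|=n/2$ is at most
\[
\tfrac12|\mathcal A||\mathcal B|+\tfrac12\,2^{n/2}\sqrt{|\mathcal A||\mathcal B|}.
\]
\end{lemma}

\begin{proof}
The matrix $(\mathrm i^{|X\triangle Y|})_{X,Y\subseteq\Omega}$ is the $n$-th tensor power of $\left(\begin{smallmatrix}1&\mathrm i\\ \mathrm i&1\end{smallmatrix}\right)$, so it is $2^{n/2}$ times a unitary matrix. Hence the sum of its entries over $\mathcal A\times\mathcal B$ has absolute value at most $2^{n/2}\sqrt{|\mathcal A||\mathcal B|}$. These entries are $\pm1$, and the pairs being counted all have the same sign.
\end{proof}

\section{Proof of Theorem \ref{omega}}

A \emph{cell} is a non-empty set $C$ of elements of $A_n$, each with at most three cycles, such that some large subgroup contains $C$ and every large subgroup either contains $C$ or is disjoint from it. Given a family $\mathcal C$ of pairwise disjoint cells, the \emph{weight} of a small subgroup $H$ is
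\[
\wt_{\mathcal C}(H)=\sum_{C\in\mathcal C}\frac{|C\cap H|}{|C|}\le\frac{|H|}{\min_{C\in\mathcal C}|C|}.
\]

\begin{teor}[Haxell {\cite[Theorem 2]{H}}]\label{haxell}
Suppose that a graph has maximum degree at most $k$, where $k$ is a positive integer, and that its vertices are partitioned into classes of size at least $2k$. Then some independent set contains one vertex from each class.
\end{teor}

\begin{prop}\label{select}
Let $\mathcal C$ be a family of pairwise disjoint cells, no two of which lie in a common large subgroup. If $\wt_{\mathcal C}(H)\le e^{-n^{1/3}}$ for all small $H$, then $\omega(A_n)\ge|\mathcal C|$.
\end{prop}

\begin{proof}
Let $K$ be an even common multiple of the sizes of the cells. Form a graph with $K/|C|$ copies of each element of each $C\in\mathcal C$, so that every cell gives a class of $K$ vertices. Join two vertices in different classes if the corresponding elements lie in a common small subgroup. By Lemma~\ref{few}, a copy of $x$ has degree at most $K\sum_{H\ni x}\wt_{\mathcal C}(H)\le K/2$. Theorem~\ref{haxell} gives one element in each cell such that no two lie in a common small subgroup. No two lie in a common large subgroup either, so they generate $A_n$ pairwise.
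\end{proof}

\subsection{Case $n$ odd}

Let $\mathcal C_0$ consist of the following sets.
\begin{itemize}
\item For each $P\in\mathcal P$, the set of $n$-cycles in $P$. The only large subgroup meeting it is $P$. It has $w(p)/n$ elements if $n$ is composite.
\item For each partition $\{X,Y,Z\}$ of $\Omega$ of good type, the set of permutations with orbits $X,Y,Z$. The large subgroups meeting it are $M_X,M_Y,M_Z$. It has $(|X|-1)!\,(|Y|-1)!\,(|Z|-1)!\ge3^{-n}n!/n^3$ elements.
\end{itemize}
These are pairwise disjoint cells. An imprimitive small subgroup has at least five blocks, so Lemma~\ref{orders} gives, for every small $H$,
\begin{equation}\label{oddwt}
\wt_{\mathcal C_0}(H)\le\max\bigl(ne^{-\sqrt n/5},(3/5)^ne^{o(n)}\bigr)\le e^{-n^{1/3}}.
\end{equation}

\emph{The lower bound.} By Proposition~\ref{select}, it suffices to find $B(n)+u(n)$ partitions of good type whose blocks define pairwise distinct splits. Form a list with $N_a$ copies of $\tau_a$ for $5\le a\le m-2$, and add $u(n)$ further types as follows. They are good by Lemma~\ref{types}.
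\begin{itemize}
\item If $n\equiv3\pmod{18}$, add nothing.
\item If $n\equiv9,15\pmod{18}$, add $\lfloor N_{m-1}/2\rfloor$ copies of $(m-1,m-1,m+2)$.
\item If $n\equiv1\pmod6$, add $N_{m-1}$ copies of $(m-1,m+1,m+1)$ and $\lfloor N_m/2\rfloor$ copies of $(m,m,m+1)$. The part $m+1$ then occurs at most $(1+\frac12+\frac38)N_m<N_{m+1}$ times.
\item If $n\equiv5\pmod6$, put $t=\lceil N_{m-1}/2\rceil$. Add $N_{m-1}$ copies of $(m-1,m+1,m+2)$, then $N_m-t$ copies of $(m,m+1,m+1)$, and $\lfloor t/2\rfloor$ copies of $(m,m,m+2)$. Their number is $N_{m-1}+N_m-\lceil N_{m-1}/4\rceil=u(n)$. The part $m$ occurs at most $N_m$ times, and the part $m+1$ at most $2N_m=N_{m+1}$ times.
\end{itemize}
All parts in the list are smaller than $n/2$. A part $j\ge m+2$ occurs at most $L_j+N_m\le2N_m<N_j$ times. For the remaining $j$ the bound $N_j$ is immediate from Lemma~\ref{types}(3). Thus Lemma~\ref{baranyai} realizes the list with distinct blocks, and these define distinct splits.

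Now take the sets $X$ with $1\le|X|\le4$ one at a time. Each is a block of $2^{n-o(n)}$ partitions of type $\tau_{|X|}$. At any stage only $O(1.9^n)$ splits have been used, $[X]$ is not among them, and each of them rules out at most four of these partitions. So we can always add a partition with three unused splits. This gives $B(n)+u(n)$ partitions in all.

\emph{The upper bound.} Let $S$ be pairwise generating. At most $h(n)+B(n)$ of its elements lie in a member of $\mathcal P$ or have a cycle of length at most $m-2$. Let $S'$ consist of the others. Every element of $S'$ has exactly three cycles, and its type is good with all parts at least $m-1$. No two elements of $S'$ share an orbit. We show that $|S'|\le u(n)$.

If $3\mid n$, this follows from Lemma~\ref{types}(2). If $n=3m+1$, every element of $S'$ has a cycle of length $m-1$ or has type $(m,m,m+1)$, so $|S'|\le N_{m-1}+\lfloor N_m/2\rfloor$.

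If $n=3m+2$, the possible types are
\begin{gather*}
(m-1,m-1,m+4),\quad(m-1,m,m+3),\quad(m-1,m+1,m+2),\\
(m,m,m+2),\quad(m,m+1,m+1).
\end{gather*}
Give the sets of size $m-1$, $m$, $m+1$ the values $\frac34$, $\frac12$, $\frac14$ respectively, and all other sets the value $0$. The orbits of each element of $S'$ have total value at least $1$. Therefore
\[
|S'|\le\tfrac34N_{m-1}+\tfrac12N_m+\tfrac14N_{m+1}=\tfrac34N_{m-1}+N_m.
\]
This proves Theorem~\ref{omega}(1).

\subsection{Case $n$ divisible by $4$}

There are $2^{n-2}$ splits of odd size and $\beta=\frac12N_{n/2}$ bisections. An element of $A_n$ with an odd cycle fixes a split of odd size. Any other element has at least two cycles, all of even length. Taking alternate points of each cycle, we see that it interchanges the halves of at least two bisections. Each $M_X$ contains at most one element of a pairwise generating set, so
\[
\omega(A_n)\le2^{n-2}+\lfloor\beta/2\rfloor.
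\]

For the reverse inequality we use two kinds of cells. For a split $[X]$ of odd size, let $D(X)$ be the set of permutations with orbits $X$ and $\Omega\setminus X$. The only large subgroup meeting $D(X)$ is $M_X$, and $|D(X)|\ge2^{-n}n!/n^2$. By Lemma~\ref{orders}, the family $\mathcal D$ of these cells satisfies
\begin{equation}\label{Dwt}
\wt_{\mathcal D}(H)\le(2/3)^ne^{o(n)}\qquad\text{for all small }H.
\end{equation}

For distinct bisections $[A],[A']$, put $X=A\triangle A'$ and $a=|X|$. Then $A$ contains exactly half of $X$. Let $E(A,A')$ be the set of permutations with orbits $X$ and $\Omega\setminus X$ that map $A$ to its complement. Such a permutation interchanges the halves of $[A]$ and $[A']$ and of no other bisection. So the sets $E(A,A')$ are pairwise disjoint cells, and the large subgroups containing $E(A,A')$ are $M_A,M_{A'},M_X$. Moreover
\begin{equation}\label{Esize}
|E(A,A')|\ge\frac{(a/2)!^2\,((n-a)/2)!^2}{n^2}\ge\frac{4^{-n}n!}{n^2}.
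\end{equation}

To choose among these cells we use the following result.

\begin{teor}[Coulson and Perarnau \cite{CP}]\label{rainbow}
There is $\mu>0$ with the following property. Suppose that a graph on a sufficiently large number $N$ of vertices has minimum degree at least $N/2$, and that its edges are coloured with no colour used more than $\mu N$ times. Then it has a Hamilton cycle whose edges have distinct colours.
\end{teor}

Join two bisections $[A],[A']$ if the size $a$ of $[A\triangle A']$ satisfies $n/3<a<n/2$, and give the edge the colour $[A\triangle A']$. The number of vertices is $\beta$, which has order $2^n/\sqrt n$. Each vertex has at most $\binom{n/2}{n/4}^2+2N_m=O(2^n/n)$ non-neighbours. A colour of size $a$ is used at most $\binom a{a/2}\binom{n-a}{(n-a)/2}=O(2^n/n)$ times. Hence Theorem~\ref{rainbow} applies.

Taking alternate edges of the Hamilton cycle, we obtain $\lfloor\beta/2\rfloor$ disjoint edges with distinct colours. Let $\mathcal E$ be the family of the corresponding cells $E(A,A')$. The colours have even size and are not bisections, so no large subgroup contains two cells of $\mathcal D\cup\mathcal E$. By Proposition~\ref{select} and \eqref{Dwt}, it remains to show that $\wt_{\mathcal E}(H)$ is exponentially small for every small $H$.

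Lemma~\ref{orders} and \eqref{Esize} give $\wt_{\mathcal E}(H)\le(4/5)^ne^{o(n)}$, unless $H$ is the stabilizer of a partition into $k\in\{3,4\}$ blocks. In that case let $E=E(A,A')\in\mathcal E$ and $x\in E\cap H$. The cycle lengths $a$ and $n-a$ of $x$ are not multiples of $n/k$, because $n/3<a<n/2$. So $x$ permutes the $k$ blocks in a single cycle.

Put $l=\operatorname{lcm}(2,k)$. The non-empty intersections of the blocks with the four sets cut out by $A$ and $A'$ are the orbits of $x^l$. There are $l$ of them of size $a/l$ and $l$ of size $(n-a)/l$. If $y\in E\cap H$ acts on the blocks as $x$ does, then $xy^{-1}$ fixes all these intersections. Hence, by \eqref{Esize} and Stirling's formula,
\[
\frac{|E\cap H|}{|E|}\le k!\,n^2\,\frac{(a/l)!^l\,((n-a)/l)!^l}{(a/2)!^2\,((n-a)/2)!^2}\le(2/l)^ne^{o(n)}.
\]

If $k=3$, then $l=6$, and $|\mathcal E|\le2^n$ gives $\wt_{\mathcal E}(H)\le(2/3)^ne^{o(n)}$. If $k=4$, then $l=4$, and $x$ interchanges two halves each made of two blocks. So $[A]$ or $[A']$ is one of the three bisections of this form. Since the chosen edges are disjoint, at most three cells of $\mathcal E$ meet $H$, and $\wt_{\mathcal E}(H)\le2^{-n}e^{o(n)}$. This completes the proof of Theorem~\ref{omega}.

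\section{Proof of Theorem \ref{sigma}}

We may restrict attention to coverings whose members are large or small.

\begin{prop}\label{miss}
Let $\mathcal K$ be such a covering, with $s$ small members. Let $\mathcal C$ be a family of pairwise disjoint cells with $\wt_{\mathcal C}(H)\le t$ for all small $H$. Then at most $st$ cells of $\mathcal C$ lie in no large member of $\mathcal K$.
\end{prop}

\begin{proof}
Such a cell $C$ is disjoint from all large members of $\mathcal K$, so $\sum_H|C\cap H|/|C|\ge1$, where $H$ runs over the small members. Now sum over these cells.
\end{proof}

\subsection{Case $n$ odd}

\emph{The upper bound.} Take $\mathcal P$, the subgroups $M_X$ with $|X|\le m-2$, and the subgroups $M_X$ for the following $v(n)$ sets $X$:
\begin{itemize}
\item if $n\equiv3\pmod{18}$, none;
\item if $n\equiv9,15\pmod{18}$, the $(m-1)$-sets not containing $1$;
\item if $n\equiv1\pmod6$, all $(m-1)$-sets and the $m$-sets not containing $1$;
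\item if $n\equiv5\pmod6$, all $(m-1)$-sets and all $m$-sets.
\end{itemize}
We saw in Section~3.1 which types can occur outside the first $h(n)+B(n)$ subgroups. Since two disjoint sets cannot both contain $1$, the last $v(n)$ subgroups cover all elements of these types.

\emph{The lower bound.} Take a minimal covering. By Proposition~\ref{miss} and \eqref{oddwt}, we may discard its small members and add at most the same number of large ones, so that every cell of $\mathcal C_0$ lies in a member of the new family. This family contains $\mathcal P$. Let $F$ be the set of all $X$ such that $M_X$ belongs to it. Then $F$ is closed under complements and contains a block of every partition of good type.

Let $y_j$ be the proportion of $j$-sets that lie in $F$, and put $g_j=1-y_j$. We have $\sigma(A_n)\ge h(n)+\sum_{j<n/2}y_jN_j$. A uniformly random partition of good type $(a,b,c)$ shows that
\begin{equation}\label{basic}
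g_a\le y_b+y_c.
\end{equation}
Apply this to each $\tau_a$, multiply by $N_a$ and sum. We get $\sum_{a\le m-2}g_aN_a\le\sum_jL_jy_j$. Since $L_j=0$ for $j<m$ and $L_j\le N_j$ for all $j$, it follows that $\sigma(A_n)\ge h(n)+B(n)+R$, where
\[
R=y_{m-1}N_{m-1}+\sum_{j=m}^{m+2}y_j(N_j-L_j).
\]
All terms of $R$ are non-negative, and $N_{m+2}-L_{m+2}\ge2N_m$. We must prove that $R\ge v(n)$. This is clear if $n\equiv3\pmod{18}$. Below, all random choices are uniform, and all the types used are good by Lemma~\ref{types}.

\medskip
\emph{Suppose that $n\equiv9,15\pmod{18}$.} Put $k=m-1$, and let $\rho$ be the probability that two random disjoint $k$-sets both lie outside $F$. The type $(k,k,m+2)$ gives $\rho\le y_{m+2}$. The least eigenvalue of the Kneser graph on $k$-sets is $-\theta$ times its degree, where $\theta=k/(n-k)\ge1/3$ (see \cite{L}). Hence, as in Hoffman's bound,
\[
\rho\ge g_k^2-\theta g_k(1-g_k)=(1+\theta)g_k(g_k-k/n).
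\]
If $g_k\ge k/n$ then $(1+\theta)g_k\ge\theta$. So in all cases $g_k-k/n\le3y_{m+2}$, and therefore
\[
R\ge(1-k/n)N_k-3y_{m+2}N_k+2y_{m+2}N_m\ge\binom{n-1}k=v(n).
\]

\medskip
\emph{Suppose that $n=3m+2$.} Choose a random $(m+1)$-set $Z$ and two random disjoint $m$-sets $X,X'$ in its complement. The type $(m,m+1,m+1)$ and the symmetry between its last two blocks give $g_m\le2\Pr(X\notin F,\,Z\in F)$. Also
\[
\one_{Z\in F}\,(\one_{X\notin F}+\one_{X'\notin F})\le\one_{Z\in F}+\one_{X,X'\notin F}.
\]
The type $(m,m,m+2)$ gives $\Pr(X,X'\notin F)\le y_{m+2}$. Taking expectations, we obtain $g_m\le y_{m+1}+y_{m+2}$. By \eqref{basic}, the same bound holds for $g_{m-1}$. Here $L_m=L_{m+1}=0$ and $N_{m+1}=2N_m$, so
\[
R-v(n)\ge(2N_m-N_m-N_{m-1})(y_{m+1}+y_{m+2})\ge0.
\]

\medskip
\emph{Suppose that $n=3m+1$.} Let $\rho$ be the probability that two random disjoint $m$-sets both lie outside $F$. We claim that
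\begin{equation}\label{two}
g_m-\frac mn\le\frac32\rho\qquad\text{and}\qquad\rho+\frac12g_{m-1}\le y_{m+1}+y_{m+2}.
\end{equation}

For the first inequality, choose a random $m$-set $X$ and place the other $2m+1$ points on a circle in random order. For $i$ modulo $2m+1$, let $Y_i$ be the arc occupying the positions $im+1,\dots,im+m$. Then $Y_i$ and $Y_{i+1}$ are disjoint. We have
\[
m\one_{X\notin F}+\sum_i\one_{Y_i\notin F}\le m+\sum_i\one_{X,Y_i\notin F}+\sum_i\one_{Y_i,Y_{i+1}\notin F}.
\]
This is obvious if $X\notin F$. If $X\in F$, it holds because $t$ vertices of a cycle of length $2m+1$ span at least $t-m$ edges. Taking expectations gives $ng_m\le m+2(2m+1)\rho$, and $2(2m+1)/n\le3/2$.

For the second inequality, choose a random partition $(X,Y,Z)$ with block sizes $m,m,m+1$, and a random $(m-1)$-subset $X'$ of $X$. If $X,Y\notin F$ then $Z\in F$. Using also the type $(m-1,m,m+2)$, we get
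\[
\rho\le\Pr(X',Z\in F)+\Pr(X',Y\notin F)\le\Pr(X',Z\in F)+y_{m+2}.
\]
The type $(m-1,m+1,m+1)$ gives $\frac12g_{m-1}\le\Pr(X'\notin F,\,Z\in F)$. Adding the two inequalities completes the proof of \eqref{two}.

Here $L_m=0$ and $N_{m+1}-L_{m+1}\ge(\frac{13}8-o(1))N_m\ge\frac32N_m$. By \eqref{two},
\[
R-v(n)\ge N_m\Bigl(\tfrac32(y_{m+1}+y_{m+2})-\tfrac12g_{m-1}-\bigl(g_m-\tfrac mn\bigr)\Bigr)\ge0.
\]
This proves Theorem~\ref{sigma}(1).

\subsection{Case $n$ divisible by $4$}

\emph{The upper bound.} Fix a partition of $\Omega$ into $n/2$ pairs. Take $M_X$ for the following splits $[X]$:
\begin{itemize}
\item all $2^{n-2}$ splits of odd size;
\item all bisections except the $2^{n/2-1}$ that separate every pair;
\item all splits of size less than $n/2$ in which $X$ is a union of pairs.
\end{itemize}
The last item contributes $2^{n/2-1}-1-\frac12\binom{n/2}{n/4}$ splits, so the total is $2^{n-2}+\beta-1-\frac12\binom{n/2}{n/4}$.

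The first item covers the elements having an odd cycle. Let $x\in A_n$ have only even cycles, let $X$ be one of its orbits, and let $A$ be a set that $x$ maps to its complement. Then $x$ fixes the splits $[A]$, $[A\triangle X]$ and $[X]$. If neither of the first two is on our list, then both separate every pair. In that case $X$ is a union of pairs, and $[X]$ is on the list, whether or not it is a bisection. So we have a covering.

\emph{The lower bound.} Let $\mathcal K$ be a minimal covering, with $s$ small members. Let $U$ be the set of bisections whose stabilizers are not in $\mathcal K$. Let $S$ be the set of splits of even size less than $n/2$ whose stabilizers are in $\mathcal K$. By Proposition~\ref{miss} and \eqref{Dwt}, at most $s/2$ splits of odd size have their stabilizer outside $\mathcal K$. Therefore
\[
|\mathcal K|\ge2^{n-2}+\beta-|U|+|S|+s/2,
\]
and it suffices to prove that
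\begin{equation}\label{goal}
|U|-|S|-1\le2^{n/2}+s/2.
\end{equation}
We may assume that $|U|>2^{n/2}$ and $|S|+1\le|U|$, as otherwise \eqref{goal} is clear.

Let $\mathcal U$ be the family of the $2|U|$ sets occurring in the splits of $U$. Let $\mathcal S$ consist of $\emptyset$, $\Omega$ and the $2|S|$ sets occurring in the splits of $S$. All these sets have even size, and $|\mathcal S|\le|\mathcal U|$.

By Lemma~\ref{orders} and \eqref{Esize}, every small subgroup has weight at most $t=(4/3)^ne^{o(n)}$ with respect to the family of all cells $E(A,A')$. If $A,A'\in\mathcal U$ and $[A]\ne[A']$, the only large member of $\mathcal K$ that can contain $E(A,A')$ is $M_{A\triangle A'}$. Each cell comes from eight ordered pairs of sets. So Proposition~\ref{miss} shows that all but at most $8st$ pairs $(A,A')\in\mathcal U\times\mathcal U$ satisfy
\[
|A\triangle A'|=n/2\qquad\text{or}\qquad A\triangle A'\in\mathcal S.
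\]

In the second case the pair is determined by $(A\triangle A',A)\in\mathcal S\times\mathcal U$. The symmetric difference of these two sets is $A'$, which has size $n/2$. Thus we may apply Lemma~\ref{lindsey} to $\mathcal U\times\mathcal U$ in the first case and to $\mathcal S\times\mathcal U$ in the second. This gives
\[
|\mathcal U|^2\le\tfrac12|\mathcal U|^2+\tfrac12|\mathcal S||\mathcal U|+2^{n/2}|\mathcal U|+8st.
\]
Dividing by $|\mathcal U|$, we obtain
\[
|U|-|S|-1=\tfrac12\bigl(|\mathcal U|-|\mathcal S|\bigr)\le2^{n/2}+\frac{8st}{|\mathcal U|}.
\]
Since $|\mathcal U|>2^{n/2}$ and $4/3<\sqrt2$, we have $8t/|\mathcal U|\le1/2$. This proves \eqref{goal} and completes the proof of Theorem~\ref{sigma}.

\begin{proof}[Proof of Corollary \ref{ratio}]
The case $n\equiv2\pmod4$ is in \cite{B}. If $4\mid n$, the two theorems give $\sigma(A_n)-\omega(A_n)=\frac14N_{n/2}+O(2^{n/2})$ and $\omega(A_n)\sim2^{n-2}$. Since $N_{n/2}\sim2^n\sqrt{2/(\pi n)}$, part (2) follows.

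For odd $n$ the difference is $v(n)-u(n)$. It vanishes if $n\equiv3\pmod{18}$. In the other three rows of the table it is asymptotic to $\frac16N_{m-1}$, $\frac16N_m$ and $\frac14N_{m-1}$ respectively. Also $h(n)\ge3^ne^{-o(n)}$, by Lemma~\ref{orders}(1) for composite $n$ and trivially for prime $n$. Now \eqref{binom} gives (3), and (1) follows.
\end{proof}

\end{document}
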